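\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bU}{\mathbb U}
\newcommand{\bH}{\mathbb H}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Bogoliubov dynamics of rough condensates]{Bogoliubov correction to the mean-field dynamics of rough condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

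\begin{document}

\begin{abstract}
We study $N$ bosons in $\R^3$ with the pair potential $N^{3\beta-1}w(N^\beta x)$. For $0\le\beta<1/2$ we prove the Hartree--Bogoliubov norm approximation with error $O(N^{\beta-1/2})$ under a bound on a scale-invariant Lebesgue norm of the Hartree solution. No derivative of the condensate is needed. In particular, the approximation holds uniformly in time for almost every randomization of any $L^2$ function with finite variance. On the other hand, for every $\beta>0$ and $s<1/2$ it fails for a Baire-generic condensate in $H^s$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\gH=L^2(\R^3)$ and $N\ge2$. The subject of this paper is the evolution $\Psi_N(t)=e^{-itH_N}\Psi_N(0)$ on the symmetric tensor product $\gH^N$, where
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{j<k}w_N(x_j-x_k),\qquad w_N(x)=N^{3\beta}w(N^\beta x).
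\]
Throughout, $\beta\ge0$ is fixed, and $w\in C^1(\R^3)$ is compactly supported, nonnegative, radial and nonincreasing. The initial state is
\begin{equation}\label{eq:data}
\Psi_N(0)=\sum_{n=0}^Nu_0^{\otimes(N-n)}\otimes_s\psi_n(0).
\end{equation}
It consists of a condensate $u_0$, with $\|u_0\|_2=1$, and of excitations $\Phi_0=(\psi_n(0))_{n\ge0}$ orthogonal to it. Let $u(t)$ and $\Phi(t)=(\psi_n(t))_{n\ge0}$ be the corresponding Hartree and Bogoliubov evolutions, which are recalled in Section~\ref{sec:main}. We want to know for which condensates the error
\[
\cE_N(t)=\Big\|\Psi_N(t)-\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t)\Big\|
\]
is small.

\subsection{Regular condensates}

\subsubsection*{Leading order}
For $\beta>0$ the reduced density matrices are governed by the cubic nonlinear Schr\"odinger equation (NLS); see Erd\H os, Schlein and Yau \cite{ESY}. Quantitative results in the energy space are due to Chen and Holmer \cite{CH}.

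\subsubsection*{Second order}
Norm approximations for coherent states go back to Hepp \cite{Hepp} and Ginibre and Velo \cite{GV}. They were extended to $\beta<1/3$ by Grillakis and Machedon \cite{GM} and to $\beta<1/2$ by Kuz \cite{Kuz}. For the states \eqref{eq:data}, the case $\beta=0$ was treated by Lewin, Nam and Schlein \cite{LNS}.

Our starting point is the theorem of Nam and Napi\'orkowski \cite[Theorem 6]{NN1}. For $\beta<1/3$, $u_0\in H^2$ and quasi-free $\Phi_0$, it gives
\begin{equation}\label{eq:NN}
\cE_N(t)\le C_0(t)N^{(3\beta-1)/2},
\end{equation}
where $C_0(t)$ grows exponentially, or almost linearly if $u_0\in W^{\ell,1}$ with $\ell$ large. For data of the latter kind and excitations of finite kinetic energy, the same authors \cite{NN2} reached $\beta<1/2$, with $\cE_N(t)^2\le C_\epsilon(1+t)^{1+\epsilon}N^{\beta-1/2+\epsilon}$. Nam, Rademacher and Soffer \cite{NRS} obtained a bound uniform in time for $\beta=0$ and smooth product data. Modified approximations are available for $\beta<1$ \cite{BNNS} and $\beta=1$ \cite{COS}. All these norm approximations with $\beta>0$ require several derivatives of $u_0$.

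\subsection{Rough condensates}

The many-body, Hartree and Bogoliubov evolutions make sense for every $u_0\in L^2$. The limiting NLS, however, is critical in $H^{1/2}$. We show that the norm approximation extends far below this regularity, although not to all data.

\begin{itemize}
\item For $\beta<1/2$, a bound on $\|u\|_{L^8_tL^4_x}$ gives $\cE_N\le CN^{\beta-1/2}$ (Theorem~\ref{thm:main}). This improves the range, the rate and the time dependence in \eqref{eq:NN}.
\item Consequently, the hypothesis $u_0\in H^2$ can be dropped for almost every condensate in $L^2$. The estimate is uniform in time for data with finite variance (Theorem~\ref{thm:random}).
\item For every $\beta>0$ and $s<1/2$, the approximation is false for a generic condensate in $H^s$ (Theorem~\ref{thm:fail}).
\end{itemize}

The argument of \cite{NN1} rests on an $N$-independent bound for the number of excitations. Under our hypothesis we only have the bound $CN^\beta$. We therefore count Bogoliubov quasi-particles instead, and we control the excitations through their density in space and time. The main new estimate is Proposition~\ref{prop:bog}(iii).

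Several tools come from elsewhere. A Duhamel expansion around the Bogoliubov flow was used in \cite{BPPS}. We combine it with Dyson's polynomial boson representation \cite{Dyson} and with the smoothing estimates of Kato \cite{Kato} and Iorio and O'Carroll \cite{IO}. Strichartz estimates for the pair function appear in \cite{Kuz,GM2}. The local theory without derivatives is in the spirit of \cite{CW,PW}, and the randomization is that of \cite{BOP,LM}. The counterexample uses supercritical concentration \cite{CCT}, the resonant instability of \cite{CKSTT2}, multiphase geometric optics \cite{CDS}, and approximate solutions of high order as in \cite{Grenier}. Generic ill-posedness for the NLS itself is studied in \cite{CG}.

\section{Main results}\label{sec:main}

We abbreviate $W=w_N$ and $\Lambda=N^\beta$, so that $\|W\|_p\le C\Lambda^{3-3/p}$. On a time interval $I$ we write $L^qL^r=L^q(I,L^r(\R^3))$ and
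\[
\cX=L^\infty L^2\cap L^{8/3}L^4\subset L^4L^3 .
\]
Functions may take values in a Hilbert space, and then $|F(x)|$ is the norm of $F(x)$. Operators are identified with their kernels; $\overline B$ is the complex conjugate and $B^{\rm T}$ the transpose.

\subsection{Fock space formalism}

On $\cF=\bigoplus_{n\ge0}\gH^n$ we use the creation and annihilation operators $a^*_x,a_x$, the second quantization $\dG$, and $\cN=\dG(1)$. Given the condensate $u=u(t)$, put
\[
Q=1-|u\rangle\langle u|,\qquad b_x=a_x-u(x)a(u),\qquad \cN_+=\int b_x^*b_x\dd x,
\]
and let $\cF_+(t)$ be the Fock space over $Q(t)\gH$. The excitation map $U_N(t)$ of \cite{LNSS} is the isometry from $\gH^N$ to $\cF_+(t)$ with adjoint
\[
U_N^*(\psi_n)_{n\ge0}=\sum_{n=0}^Nu^{\otimes(N-n)}\otimes_s\psi_n=\sum_{n=0}^N\frac{a^*(u)^{N-n}}{\sqrt{(N-n)!}}\,\psi_n .
\]

\subsection{Hartree evolution}

The condensate solves
\[
i\partial_tu=hu,\qquad h=-\Delta+W*|u|^2-\mu,\qquad \mu=\tfrac12\langle|u|^2,W*|u|^2\rangle,
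\]
with $u(0)=u_0$. Since $W$ is bounded, there is a unique solution in $C(\R,L^2)$, and $\|u(t)\|_2=1$. Our assumption on an interval $I=[0,T)$, with $T\le\infty$, is
\begin{equation}\label{eq:H}
\|u\|_{L^8(I,L^4)}\le M .
\end{equation}
This norm is invariant under the scaling of the cubic NLS and under Galilean boosts.

\begin{lemma}[Hartree evolution]\label{lem:hartree}
The following hold uniformly in $N$ and $\beta\ge0$.
\begin{itemize}
\item[(i)] There is $\eta>0$, depending only on $w$, such that $\|e^{it\Delta}u_0\|_{L^8(I,L^4)}\le\eta$ implies \eqref{eq:H} with $M=2\eta$.
\item[(ii)] If $u_0\in H^1$, then \eqref{eq:H} holds on $[0,\infty)$, with $M$ depending only on $w$ and $\|u_0\|_{H^1}$.
\item[(iii)] If $xu_0\in L^2$, then $\|u(t)\|_4\le Ct^{-3/4}(1+\|xu_0\|_2)^{3/4}$ for all $t>0$.
\end{itemize}
\end{lemma}

\subsection{Bogoliubov evolution}

Let
\[
\widetilde K_1(x,y)=u(x)W(x-y)\overline{u(y)},\qquad \widetilde K_2(x,y)=u(x)W(x-y)u(y).
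\]
With $K_1=Q\widetilde K_1Q$, the Bogoliubov Hamiltonian is
\[
\bH(t)=\dG(h+K_1)+\mathcal A+\mathcal A^*,\qquad \mathcal A=\frac12\iint\widetilde K_2(x,y)b_x^*b_y^*\dd x\dd y .
\]
For fixed $N$ the kernels $\widetilde K_j$ are Hilbert--Schmidt and continuous in time. Hence $\bH(t)$ generates a unitary propagator $\bU(t)$, defined in the interaction picture of $\dG(h)$; see \cite{GV,LNS}. It preserves the domains of all powers of $\cN$ and maps $\cF_+(0)$ onto $\cF_+(t)$. We set $\Phi(t)=\bU(t)\Phi_0$. Evolution equations are understood in this mild sense.

Let $E(t)$ be the unitary propagator of $h+\widetilde K_1$, with $E(0)=1$.

\begin{proposition}[Bogoliubov evolution]\label{prop:bog}
There are Hilbert--Schmidt operators $\sfp(t),\sfq(t)$ such that
\begin{equation}\label{eq:heis}
\bU(t)^*b_x\bU(t)=\int\big[(E+\sfp)(x,y)\,a_y+\sfq(x,y)\,a_y^*\big]\dd y .
\end{equation}
Put $\sigma(t,x)=\|\sfp(x,\cdot)\|_2+\|\sfq(x,\cdot)\|_2$ and $\kappa=\sfq E^{\rm T}$. If \eqref{eq:H} holds, then with $C=C(w,M)$:
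\begin{itemize}
\item[(i)] $\|Ez\|_\cX+\|\sfp z\|_\cX+\|\sfq z\|_\cX\le C\|z\|_2$, also for Hilbert space valued $z$;
\item[(ii)] $\|\sigma\|_\cX\le C\Lambda^{1/2}$ and $\|W(x-y)^{1/2}\kappa(t,x,y)\|_{L^2_{t,x,y}}\le C\Lambda$;
\item[(iii)] $\sigma\le\sigma_1+\sigma_2$, where $\|\sigma_1\|_{L^4L^3}\le C\Lambda^{1/4}$ and $\|\sigma_2\|_{L^4L^4}\le C\Lambda^{1/2}$.
\end{itemize}
\end{proposition}

\subsection{Main results}

\begin{theorem}[Norm approximation without regularity]\label{thm:main}
Let $0\le\beta<1/2$ and $D>0$, and assume \eqref{eq:H}. Let $\Phi_0\in\cF_+(0)$ be normalized, with $\|\cN^k\Phi_0\|\le M_k<\infty$ for all $k$. Suppose that
\begin{equation}\label{eq:min}
\min\big\{T,\ \|\nabla_{x_1}\Psi_N(0)\|,\ \|x_1\Psi_N(0)\|\big\}\le N^D .
\end{equation}
Then
\begin{equation}\label{eq:main}
\sup_{0\le t<T}\cE_N(t)\le CN^{\beta-1/2},
\end{equation}
where $C$ depends only on $w,\beta,D,M$ and finitely many $M_k$.
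\end{theorem}

The data may depend on $N$. Note that \eqref{eq:min} is no restriction for $T\le N^D$.

Next, fix $\varrho\in C_c^\infty(\R^3)$ with $\sum_{k\in\mathbb Z^3}\varrho(\cdot-k)=1$, and independent standard complex Gaussians $g_k$. The Wiener randomization of $f\in L^2$ is
\[
f^\omega=\sum_{k\in\mathbb Z^3}g_k(\omega)f_k,\qquad f_k=\varrho(-i\nabla-k)f .
\]
It has no smoothing effect. If $f\notin H^s$, then $\mathbb E\|f^\omega\|_{H^s}^2=\infty$, so $f^\omega\notin H^s$ almost surely by the zero-one law and Fernique's theorem.

\begin{theorem}[Almost every condensate]\label{thm:random}
Let $0\le\beta<1/2$ and $f\in L^2\setminus\{0\}$. For almost every $\omega$, the following hold for $u_0=f^\omega/\|f^\omega\|_2$ and every normalized $\Phi_0\in\cF_+(0)$ with finite moments of $\cN$.
\begin{itemize}
\item[(i)] The bound \eqref{eq:main} holds for some $T=T(\omega)>0$ independent of $N$.
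\item[(ii)] If $xf\in L^2$, it holds with $T=N^D$ for every $D$. If moreover $\langle\Phi_0,\dG(|x|^2)\Phi_0\rangle<\infty$, as is the case for $\Psi_N(0)=u_0^{\otimes N}$, it holds with $T=\infty$.
\end{itemize}
The constant may depend on $\omega$ and $\Phi_0$, but not on $N$.
\end{theorem}

Let $\Sigma^s=\{f\in H^s:xf\in L^2\}$, with its natural norm.

\begin{theorem}[Generic failure below $H^{1/2}$]\label{thm:fail}
Let $\beta>0$, $w\not\equiv0$ and $0\le s<1/2$. In each of the spaces $H^s$ and $\Sigma^s$, the set $\{\|u_0\|_2=1\}$ has a dense $G_\delta$ subset on which, for $\Psi_N(0)=u_0^{\otimes N}$,
\[
\limsup_{N\to\infty}\cE_N(t)\ge1\qquad\text{for every rational }t>0 .
\]
\end{theorem}

\begin{remark}
Quasi-free states have finite moments of $\cN$ \cite[Lemma 5]{NN1}. By Lemma~\ref{lem:hartree}(ii), Theorem~\ref{thm:main} therefore applies to all the data in \eqref{eq:NN} with $T=N$. For $t\ge N$ the bound \eqref{eq:NN} is trivial. We thus recover \eqref{eq:NN}, apart from the explicit dependence of $C_0$ on $\Phi_0$.
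\end{remark}

\begin{remark}
The Sobolev and Strichartz inequalities give $\|e^{it\Delta}u_0\|_{L^8L^4}\le C\|u_0\|_{H^{1/2}}$. Hence, for $0<\beta<1/2$, $w\not\equiv0$ and $s\ge0$, the approximation holds on some time interval for \emph{every} condensate in $H^s$ if and only if $s\ge1/2$. For \emph{almost every} condensate, $s=0$ is enough.
\end{remark}

\begin{remark}
One would like to remove the assumption $xf\in L^2$ from Theorem~\ref{thm:random}(ii). We have not been able to do so. It would require a global bound \eqref{eq:H} for large random data that are neither regular nor localized. We also prove no lower bound matching \eqref{eq:main}. A heuristic argument in \cite{Kuz} suggests that the effective equations have to be changed beyond $\beta<1/2$.
\end{remark}

\section{Space-time estimates}\label{sec:st}

The function $\mu(t)$ only multiplies $u$, $E$, $\sfp$ and $\sfq$ by a common phase. We set $\mu=0$ in Sections~\ref{sec:st}, \ref{sec:bog} and \ref{sec:fail}. Constants never depend on $T$, so we may assume $T<\infty$. All the space-time norms that we absorb below are then finite for fixed $N$.

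\subsection{Strichartz estimates}

We use two standard results. The first is the Strichartz inequality \cite{KT}: if $i\partial_tF=-\Delta F+G$, then
\[
\|F\|_{L^qL^r}\le C\big(\|F(0)\|_2+\|G\|_{L^{\tilde q'}L^{\tilde r'}}\big)
\]
whenever $q,\tilde q\ge2$ and $2/q+3/r=2/\tilde q+3/\tilde r=3/2$. It holds for Hilbert space valued functions.

The second is the Christ--Kiselev lemma \cite{CK}. Let $\mathcal O_j(t)$, $j=1,2$, map a Hilbert space into Banach spaces $\mathcal B_j$, with $\|\mathcal O_j\xi\|_{L^{q_j}\mathcal B_j}\le c_j\|\xi\|$. If $q_j\ge2$ and $(q_1,q_2)\ne(2,2)$, then
\begin{equation}\label{eq:CK}
\Big\|\mathcal O_1(t)\int_{s<t}\mathcal O_2(s)^*G(s)\dd s\Big\|_{L^{q_1}\mathcal B_1}\le Cc_1c_2\|G\|_{L^{q_2'}\mathcal B_2^*},
\end{equation}
and the same holds with $s>t$.

The operators $W*|u|^2$, $\widetilde K_1$ and $\widetilde K_2$ are dominated pointwise by
\[
\cP_+G=(W*|u|^2)G+2|u|\,W*(|u|G).
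\]
By the H\"older and Young inequalities,
\begin{equation}\label{eq:P}
\|\cP_+G\|_r\le C\|u\|_4^2\|G\|_p,\qquad \frac1r=\frac12+\frac1p,\quad 2\le p\le\infty .
\end{equation}
In particular $\cP_+$ maps $L^{8/3}L^4$ to its dual $L^{8/5}L^{4/3}$, with norm at most $C\|u\|_{L^8L^4}^2$. Under \eqref{eq:H} we can split $I$ into $C(w,M)$ intervals on which this norm is small, absorb the corresponding term on each interval, and iterate. We call this argument \emph{subdivision}. For example, it gives $\|u\|_\cX\le C$, and hence also $\|u\|_{L^4L^4}\le C$.

We also record that
\begin{align}
\|W(x-y)^{1/2}u(x)F(y)\|_{L^2_{t,x,y}}+\|uF\|_{L^2L^2}&\le C\|F\|_{L^{8/3}L^4},\label{eq:E1}\\
\|W(x-y)^{1/2}F(x)G(y)\|_{L^2_{t,x,y}}&\le C\Lambda^{1/2}\|F\|_{L^4L^3}\|G\|_{L^4L^3}.\label{eq:E2}
\end{align}

Write $W_{ij}=W(x_i-x_j)$. For $F:I\to L^2(\R^{3n})$, let $\|F\|_{\mathcal S}$ be the largest of the quantities
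\[
\|F\|_{L^\infty L^2},\qquad \|F\|_{L^{8/3}_tL^4_{x_i}L^2},\qquad \Lambda^{-1/2}\|W_{ij}^{1/2}F\|_{L^2L^2}\quad(i\ne j).
\]
Here the innermost $L^2$ refers to the remaining variables. We say that a source has \emph{size} at most $r$ if it equals $G_0+\sum_iG_i+\Lambda^{-1/2}\sum_{i<j}W_{ij}^{1/2}G_{ij}$ with
\[
\|G_0\|_{L^1L^2}+\sum_i\|G_i\|_{L^{8/5}_tL^{4/3}_{x_i}L^2}+\sum_{i<j}\|G_{ij}\|_{L^2L^2}\le r .
\]

\begin{lemma}[Several particles]\label{lem:nbody}
Assume \eqref{eq:H}. Let $i\partial_tF=\sum_{i=1}^nh_iF+G$, where each $h_i$ is $-\Delta$ or $h+\widetilde K_1$ acting on $x_i$, and $G$ has size at most $r$. Then
\[
\|F\|_{\mathcal S}\le C(\|F(0)\|+r),
\]
with $C$ independent of $n$. The same holds on subintervals and backward in time.
\end{lemma}

\begin{proof}
It suffices to consider one of the quantities in $\|F\|_{\mathcal S}$ and one source term. Together they involve at most four variables. We remove the unitary evolution in the other variables and regard $F$ as a Hilbert space valued function of four variables. By \eqref{eq:P} and subdivision, we may then assume that all $h_i=-\Delta$.

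Let $\Delta$ now be the full Laplacian, and $p_i=-i\nabla_{x_i}$. If the pairs $\{i,j\}$ and $\{k,l\}$ meet, then
\begin{equation}\label{eq:IO}
\|W_{ij}^{1/2}e^{it\Delta}W_{kl}^{1/2}\|\le C\min\{\Lambda^3,|t|^{-3/2}\}.
\end{equation}
Indeed, up to a factor $\pm2t$ or $\pm4t$, the vectors $x_k-x_l$ and $x_i-x_j+2t(p_i-p_j)$ are canonically conjugate. The left side is therefore the norm on $L^2(\R^3)$ of $W^{1/2}(ctp)W^{1/2}(x)$ with $|c|\in\{2,4\}$. The Hilbert--Schmidt norm of this operator is at most $C|t|^{-3/2}\|W\|_1$.

The time integral of the right side of \eqref{eq:IO} is $C\Lambda$. This gives the estimate between two pairs that meet. By the $TT^*$ argument it also gives
\begin{equation}\label{eq:kato}
\|W_{ij}^{1/2}e^{it\Delta}F_0\|_{L^2L^2}^2\le C\Lambda\|F_0\|^2 .
\end{equation}
For the disjoint pairs $\{1,2\}$ and $\{3,4\}$, the dual of \eqref{eq:kato} in the variables $x_3,x_4$ yields
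\[
\Big\|\int_0^tW_{12}^{1/2}e^{i(t-s)\Delta}W_{34}^{1/2}G(s)\dd s\Big\|^2\le C\Lambda\int_I\big\|W_{12}^{1/2}e^{i(t-s)(\Delta_1+\Delta_2)}G(s)\big\|^2\dd s .
\]
We integrate in $t$ and apply \eqref{eq:kato} again. All remaining combinations follow from the Strichartz inequality, \eqref{eq:kato} and \eqref{eq:CK}.
\end{proof}

\subsection{Morawetz estimates}

The next lemma combines the positive commutator for repulsive systems \cite{Lavine,CKSTT1} with the pseudo-conformal law \cite{GV2}.

\begin{lemma}[Total interaction]\label{lem:mor}
Let $\Psi(t)$ be either $u(t)^{\otimes N}$ or a solution of the $N$-body equation with $\|\Psi\|\le1$. Put $m(t)=\langle\Psi,W_{12}\Psi\rangle$ and $J_j=x_j-2tp_j$. Then, with $C=C(w)$,
\begin{gather}
\int_0^\infty m\dd t\le C\sup_{t\ge0}\|\nabla_{x_1}\Psi(t)\|,\label{eq:mor1}\\
\sup_{t\ge0}\|J_1\Psi(t)\|+\int_0^\infty t\,m\dd t\le C(1+\|x_1\Psi(0)\|).\label{eq:mor2}
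\end{gather}
\end{lemma}

\begin{proof}
For fixed $N$ both flows are continuous in $L^2$, so by approximation we may take Schwartz data. The function $\varphi=|\cdot|*W$ is radial and convex. It satisfies $\Delta^2\varphi=-8\pi W$ and $|\nabla\varphi|+|x\cdot\nabla\varphi-\varphi|\le C$.

Let $y(t)=\langle\Psi,\varphi(x_1-x_2)\Psi\rangle$. The virial identity writes $y''$ as the sum of a nonnegative Hessian term, the term $32\pi m$, and a force term. The force term is a nonnegative combination of the expectations of
\[
-\nabla\varphi(x_1-x_2)\cdot\nabla W(x_1-x_2)\quad\text{and}\quad-\nabla\varphi(x_1-x_2)\cdot\nabla W(x_1-x_3).
\]
In the Hartree case only the second occurs, taken in $u^{\otimes3}$. The first function is nonnegative. The second, symmetrized in $x_1$ and $x_3$, becomes
\[
-\tfrac12\big(\nabla\varphi(x_1-x_2)-\nabla\varphi(x_3-x_2)\big)\cdot\nabla W(x_1-x_3)\ge0,
\]
because $\varphi$ is convex and $W$ is radially nonincreasing. Thus $y''\ge32\pi m$. Since
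\[
y'=2\Re\langle\Psi,\nabla\varphi(x_1-x_2)\cdot(p_1-p_2)\Psi\rangle,
\]
we obtain \eqref{eq:mor1}.

The last formula also gives $|ty'-y|\le C(1+\|J_1\Psi\|)$. As $(ty'-y)'=ty''$,
\[
\int_0^ts\,m(s)\dd s\le C\big(1+\|x_1\Psi(0)\|+\|J_1\Psi(t)\|\big).
\]
For both flows the pseudo-conformal law reads
\[
\frac{\mathrm d}{\mathrm dt}\big(\|J_1\Psi\|^2+2t^2m\big)=2t\,\langle\Psi,(2W+x\cdot\nabla W)(x_1-x_2)\Psi\rangle\le4tm .
\]
Together these show that $\|J_1\Psi(t)\|^2\le C(1+\|x_1\Psi(0)\|^2+\|J_1\Psi(t)\|)$, and \eqref{eq:mor2} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hartree}]
(i) The bound $\|e^{it\Delta}\|_{4/3\to4}\le C|t|^{-3/4}$ and the Hardy--Littlewood--Sobolev inequality show that the Duhamel term of a function $v$ has $L^8L^4$ norm at most $C\|v\|_{L^8L^4}^3$. For small $\eta$, the Picard iterates therefore stay in the ball of radius $2\eta$ in $L^8L^4$. By the Strichartz inequality they converge in $\cX$, and their limit is $u$.

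(ii) Energy conservation bounds $\|u(t)\|_{H^1}$, and hence $\|u(t)\|_4$. In the proof of \eqref{eq:mor1} we may replace $W$, in the definition of $\varphi$, by a radial approximate identity. This gives $\int_0^\infty\|u\|_4^4\dd t\le C$.

(iii) Apply the Gagliardo--Nirenberg inequality to $e^{-i|x|^2/4t}u(t)$ and use \eqref{eq:mor2}.
\end{proof}

\section{Evolution generated by the Bogoliubov Hamiltonian}\label{sec:bog}

\begin{proof}[Proof of Proposition~\ref{prop:bog}]
{\bf Step 1} (Linearized equation). Consider
\begin{equation}\label{eq:lin}
i\partial_tz=(h+\widetilde K_1)z+\widetilde K_2\overline z=hz+u\,W*(2\Re\overline uz).
\end{equation}
Its solution is $z(t)=S_1z(0)+S_2\overline{z(0)}$, where $S_1(0)=1$, $S_2(0)=0$ and
\[
i\partial_tS_1=(h+\widetilde K_1)S_1+\widetilde K_2\overline{S_2},\qquad i\partial_tS_2=(h+\widetilde K_1)S_2+\widetilde K_2\overline{S_1}.
\]
For fixed $N$, the operators $S_1-E$ and $S_2$ are Hilbert--Schmidt.

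The quantity $\Re\langle u,z\rangle$ is conserved. If it vanishes, then $\Re\overline uz=\Re\overline uQz$. Since $i\partial_tQ=[h,Q]$, the function $z_+=Qz$ then solves
\begin{equation}\label{eq:proj}
i\partial_tz_+=(h+K_1)z_++Q\widetilde K_2\overline Q\,\overline{z_+}.
\end{equation}
This is the Heisenberg equation for $\bU^*b_x\bU$. Hence \eqref{eq:heis} holds with
\[
\sfp=QS_1Q_0-E,\qquad\sfq=QS_2\overline{Q_0},\qquad Q_0=Q(0).
\]
By subdivision, $E$, $S_1$ and $S_2$ are bounded from $L^2$ to $\cX$. As $u\in\cX$, the operator $Q$ is bounded on $\cX$. This proves (i).

Put $u'=Eu_0\in\cX$, and regard $F=(S_1-E,S_2)$ as a function of $(t,x)$ with values in $L^2_y\oplus L^2_y$. Expanding the projections gives
\begin{equation}\label{eq:sigmaF}
\sigma\le2|F|+C(|u|+|u'|).
\end{equation}
Moreover,
\begin{equation}\label{eq:F}
i\partial_tF=-\Delta F+\cP F+(0,\widetilde K_2\overline E),\qquad F(0)=0,
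\end{equation}
where $\cP$ is real-linear and $|\cP F|\le\cP_+|F|$.

\smallskip\noindent
{\bf Step 2} (Pair creation). For an interval $I'=[t_0,t_1]\subset I$, let
\[
G(t)=\int_{t_0}^te^{i(t-s)\Delta}\widetilde K_2(s)\overline{E(s)}\dd s .
\]
Since $\overline EE^{\rm T}=1$, the kernel of $GE^{\rm T}$ solves a two-particle equation as in Lemma~\ref{lem:nbody}, with source $i\widetilde K_2$. This source has size at most $C\Lambda^{1/2}\|u\|^2_{L^4(I',L^4)}$. Right multiplication by $E^{\rm T}$ does not change $\|G(x,\cdot)\|_2$. Therefore
\begin{equation}\label{eq:pair}
\|G\|_{\cX(I')}\le C\Lambda^{1/2}\|u\|_{L^4(I',L^4)}^2 .
\end{equation}
Taking $I'=I$ and using subdivision in \eqref{eq:F}, we obtain $\|F\|_\cX\le C\Lambda^{1/2}$. By \eqref{eq:sigmaF} this is the first bound in (ii).

The kernel $k=S_2E^{\rm T}$ solves the two-particle equation with source $\widetilde K_2+\widetilde K_2\overline{(S_1-E)}E^{\rm T}$. By the preceding bound and \eqref{eq:P}, this source has size at most $C\Lambda^{1/2}$. Hence $\|k\|_{\mathcal S}\le C\Lambda^{1/2}$. Now $\kappa=\big(Q\otimes(1-|u'\rangle\langle u'|)\big)k$, so that
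\[
|\kappa-k|(x,y)\le|u(x)|\,\|k(\cdot,y)\|_2+|u'(y)|\,\|k(x,\cdot)\|_2+|u(x)u'(y)|\,\|k\|_2 .
\]
The second bound in (ii) follows from \eqref{eq:E2}.

\smallskip\noindent
{\bf Step 3} (Old and recent excitations). For $j/\Lambda\le t<(j+1)/\Lambda$, split the free Duhamel integral for \eqref{eq:F} at the time $(j-1)_+/\Lambda$. Call the earlier part $F^{\rm old}$ and the later part $F^{\rm new}$.

The operator norms of $E,S_1,S_2$ are bounded. By \eqref{eq:P} with $p=2$, each component of the source $\cP F+(0,\widetilde K_2\overline E)$ is thus an operator from $L^2$ to $L^1$ of norm at most $C\|u\|_4^2$. For a kernel $B$ we have $\sup_x\|B(x,\cdot)\|_2=\|B\|_{2\to\infty}$. The dispersive estimate therefore gives
\[
\|F^{\rm old}(t)\|_\infty\le C\int_0^{(t-1/\Lambda)_+}(t-s)^{-3/2}\|u(s)\|_4^2\dd s .
\]
By Young's inequality in time and \eqref{eq:P},
\begin{equation}\label{eq:old}
\|F^{\rm old}\|_{L^4L^\infty}\le C\Lambda^{1/2},\qquad\|\cP F^{\rm old}\|_{L^2L^2}\le C\Lambda^{1/2}.
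\end{equation}

Fix $T'\le T$ and let $I_j=[(j-1)/\Lambda,(j+1)/\Lambda]\cap[0,T']$. On the part of $I_j$ where $t\ge j/\Lambda$, we use \eqref{eq:pair}, the Strichartz inequality and H\"older's inequality in time. They bound the $L^4L^3$ norm of $F^{\rm new}$ there by
\[
C\Big(\Lambda^{1/4}\|u\|_{L^8(I_j,L^4)}^2+\Lambda^{-1/2}\|\cP F^{\rm old}\|_{L^2(I_j,L^2)}+\|\cP F^{\rm new}\|_{L^2(I_j,L^{6/5})}\Big).
\]
We take the $\ell^4$ norm in $j$, using $\ell^2\subset\ell^4$, \eqref{eq:old} and \eqref{eq:P}:
\[
\|F^{\rm new}\|_{L^4([0,T'],L^3)}\le C\Lambda^{1/4}+C\Big(\int_0^{T'}\|u\|_4^4\|F^{\rm new}\|_3^2\dd t\Big)^{1/2}.
\]
Subdivision yields $\|F^{\rm new}\|_{L^4L^3}\le C\Lambda^{1/4}$.

Finally, $|F|\le|F^{\rm new}|+\min\{|F|,|F^{\rm old}|\}$. The minimum is bounded by $C\Lambda^{1/2}$ in $L^4L^3$ and in $L^4L^\infty$, hence in $L^4L^4$. With \eqref{eq:sigmaF} this proves (iii).
\end{proof}

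\section{Bogoliubov's approximation}\label{sec:app}

\subsection{A polynomial generator}

Following the idea of \cite{Dyson}, we replace $U_N^*$ by the contraction
\[
\mathcal J=U_N^*\,\vartheta(\cN),\qquad\vartheta(n)^2=\prod_{j=0}^{n-1}\Big(1-\frac jN\Big).
\]
Since $0\le1-\vartheta(n)\le n^2/N$,
\begin{equation}\label{eq:JU}
\|(\mathcal J-U_N^*)\zeta\|\le N^{-1}\|\cN^2\zeta\| .
\end{equation}
Define maps from $\cF$ to $L^2(\R^6,\cF)$ by
\[
L_0=W(x-y)^{\frac12}u(x)u(y),\quad L_1=W(x-y)^{\frac12}u(x)b_y,\quad L_2=W(x-y)^{\frac12}b_xb_y .
\]
Let $L_1'$ be $L_1$ with $x$ and $y$ exchanged. Then $\mathcal A=\frac12L_2^*L_0$ and $\dG(K_1)=L_1'^*L_1$. From now on $L_1$ stands for either version in estimates. Put
\begin{align*}
\mathcal C&=L_2^*L_1-L_1^*\cN_+L_0,\\
\mathcal D&=\tfrac12L_2^*L_2-L_1^*\cN_+L_1+\tfrac12L_0^*\cN_+(\cN_+-1)L_0 .
\end{align*}

\begin{lemma}[Transformed equation]\label{lem:gen}
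Let $\zeta(t)\in\cF_+(t)$ have finite moments of $\cN$. Then
\[
(i\partial_t-H_N)\mathcal J\zeta=\mathcal J(i\partial_t-\bH-\cR)\zeta,\qquad\cR=N^{-1/2}(\mathcal C+\mathcal C^*)+\cR'.
\]
Here $\cR'$ is a sum of a bounded number of terms $\lambda L_i^*\cN_+^lL_j$ with $i,j,l\le2$. For each term there is $d\in\{4,5,6\}$ such that $i+j+2l\le d$ and $|\lambda|\le CN^{1-d/2}$.
\end{lemma}

\begin{proof}
The propagator of $h$ transports $u$, so $\mathcal J$ intertwines $i\partial_t-\dG(h)$ on $\cF_+$ and on $\gH^N$. On $\gH^N$ we have
\[
H_N-\dG(h)=\frac1{2(N-1)}\iint W^\circ(x,y)\,a_x^*a_y^*a_xa_y\dd x\dd y,
\]
where
\[
W^\circ(x,y)=W(x-y)-(W*|u|^2)(x)-(W*|u|^2)(y)+2\mu .
\]
Insert $a_x=b_x+u(x)a(u)$. The terms containing $|u(x)|^2$ or $|u(y)|^2$ vanish, because $\int W^\circ(x,y)|u(x)|^2\dd x=0$.

For $\psi\in\cF_+$ with $n\le N$ particles,
\[
\mathcal J\psi=\sqrt{N!}\,N^{-N/2}\,\frac{(\sqrt Na^*(u))^{N-n}}{(N-n)!}\,\psi .
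\]
Thus each $a(u)$ contributes a factor $\sqrt N$. One $a^*(u)$ contributes $(N-\cN_+)/\sqrt N$, and two contribute $(N-\cN_+)(N-\cN_+-1)/N$, these factors standing on the left. Using also $\int u(x)b_x^*\dd x=0$, we find $(H_N-\dG(h))\mathcal J=\mathcal J\mathcal G$, with
\begin{align*}
\mathcal G={}&\frac N{N-1}\mathcal A+\frac{(N-\cN_+)(N-\cN_+-1)}{N(N-1)}\mathcal A^*+\frac{N-\cN_+}{N-1}\dG(K_1)\\
&+\frac{\sqrt N}{N-1}\Big(\mathcal C+\frac{N-\cN_+}N\mathcal C^*\Big)+\frac{\mathcal D}{N-1}.
\end{align*}
For $n>N$ both sides of this identity vanish. It remains to set $\cR=\mathcal G-\mathcal A-\mathcal A^*-\dG(K_1)$, expand the coefficients, and commute $\cN_+$ through $L_i^*$.
\end{proof}

\subsection{Estimates for quasi-particles}

Assume \eqref{eq:H}. We write \eqref{eq:heis} as
\[
c_x:=\bU^*b_x\bU=A^0_x+A^1_x+(A^2_x)^*,
\]
where $A^0_x,A^1_x,A^2_x$ are the annihilation operators $\int B(x,y)a_y\dd y$ with $B=E,\sfp,\overline\sfq$, respectively. For $\xi:I\to\gH^n$ define
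\begin{gather*}
f_\xi(t,x)=\sum_{i=0}^2\|A_x^i\xi\|,\qquad g_\xi(t,x,y)=\|A^0_xA^0_y\xi\|,\\
\|\xi\|_\cY=\sup_t\|\xi\|+\|f_\xi\|_{L^{8/3}L^4}+\Lambda^{-1/2}\|W(x-y)^{1/2}g_\xi\|_{L^2_{t,x,y}} .
\end{gather*}
In this subsection, $\lesssim$ hides a constant $C(w,M)$ times a fixed power of $n+1$.

\begin{lemma}[Duhamel estimate]\label{lem:duh}
For $\xi_0\in\gH^n$ and $G\in L^1(I,\gH^n)$,
\[
\Big\|\xi_0+\int_0^tG(s)\dd s\Big\|_\cY\lesssim\|\xi_0\|+\sup_{\|\chi\|_\cY\le1}\Big|\int_I\langle\chi,G\rangle\dd t\Big| .
\]
\end{lemma}

\begin{proof}
The norm $\|\xi\|_\cY$ is comparable to a sum of five seminorms $\|\mathcal O(t)\xi(t)\|_{L^q\mathcal B}$, with $q\in\{\infty,8/3,2\}$. For constant $\xi$ they are $\lesssim\|\xi\|$, by Proposition~\ref{prop:bog}(i) and Lemma~\ref{lem:nbody}.

By duality it remains to show, for each of these $\mathcal O$, that
\[
\chi(s)=\int_s^T\mathcal O(t)^*F(t)\dd t\quad\text{satisfies}\quad\|\chi\|_\cY\lesssim\|F\|_{L^{q'}\mathcal B^*}.
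\]
This follows from \eqref{eq:CK}, except when both $\mathcal O$ and the seminorm of $\chi$ have $q=2$. In that case $E^{\otimes n}\chi$ solves the backward equation of Lemma~\ref{lem:nbody}. Its source is $\sqrt{n(n-1)}$ times the symmetrization of a term $\Lambda^{-1/2}W_{12}^{1/2}F'$ with $\|F'\|_{L^2L^2}=\|F\|_{L^2L^2}$. That lemma completes the proof.
\end{proof}

\begin{proposition}[Bogoliubov's approximation]\label{prop:app}
Let $\beta<1/2$. Let $\xi:I\to\gH^n$ and $\chi:I\to\gH^{n'}$ have $\cY$-norm at most one. Then
\begin{gather}
\sup_t\|\cN_+^l\bU\xi\|\lesssim\Lambda^l,\qquad\|\cN_+^lL_j\bU\xi\|_{L^2_t}\lesssim\Lambda^{l+j/2}\qquad(l,j\le2),\label{eq:legs}\\
\int_I|\langle\bU\chi,\cR\bU\xi\rangle|\dd t\lesssim N^{\beta-1/2}.\label{eq:R}
\end{gather}
The integrand in \eqref{eq:R} vanishes if $|n-n'|>6$.
\end{proposition}

\begin{proof}
The last claim holds because $\bU^*\cR\bU$ has degree six in the operators $c_x,c_x^*$. So let $|n-n'|\le6$.

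\smallskip\noindent
{\bf Step 1} (Densities). Put $f=f_\xi+f_\chi$ and $\tilde\sigma=\sigma+f$. Then $\|f\|_\cX\lesssim1$ and $\|\tilde\sigma\|_\cX\lesssim\Lambda^{1/2}$. Adding $f$ to $\sigma_1$, we see that $\tilde\sigma$ has a decomposition as in Proposition~\ref{prop:bog}(iii). It follows that
\begin{equation}\label{eq:key}
\|W(x-y)^{1/2}\tilde\sigma(x)\tilde\sigma(y)\|_{L^2_{t,x,y}}+\|W*\tilde\sigma^2\|_{L^2L^2}\lesssim\Lambda .
\end{equation}
Indeed, in the first term we apply Young's inequality to the products $\sigma_1\sigma_1$, $\sigma_1\sigma_2$ and $\sigma_2\sigma_2$, with $\|W\|_{3/2}\le C\Lambda$, $\|W\|_{6/5}\le C\Lambda^{1/2}$ and $\|W\|_1\le C$, respectively. In the second term we use $\|W\|_{6/5}$ for $\sigma_1^2$ and $\|W\|_1$ for $\sigma_2^2$.

\smallskip\noindent
{\bf Step 2} (Terms of higher order). The operators $A^1_x,A^2_x$ and their adjoints are bounded by $\sigma(x)(\cN+1)^{1/2}$. Also $[A^0_y,(A^2_x)^*]=\kappa(x,y)$. Therefore
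\[
\|c_x\xi\|\lesssim\tilde\sigma(x),\qquad\|c_yc_x\xi\|\lesssim g_\xi(x,y)+|\kappa(x,y)|+\tilde\sigma(x)\tilde\sigma(y).
\]
The operator $\widetilde\cN=\bU^*\cN_+\bU=\int c_x^*c_x\dd x$ changes the particle number by at most two. By the first bound, its norm on $\gH^n$ is $\lesssim\Lambda$ at each time. Now \eqref{eq:legs} follows from \eqref{eq:E1}, \eqref{eq:key} and Proposition~\ref{prop:bog}(ii).

By the Cauchy--Schwarz inequality, each term of $\cR'$ thus contributes $\lesssim N(\Lambda/N)^{d/2}\le\Lambda^2/N\le N^{\beta-1/2}$ to \eqref{eq:R}.

\smallskip\noindent
{\bf Step 3} (Cubic terms). It remains to prove that $\int|\langle\bU\chi,\mathcal C\bU\xi\rangle|\dd t\lesssim\Lambda$; the adjoint is treated by exchanging $\chi$ and $\xi$. We claim that
\begin{align*}
|\langle\chi,c_x^*c_y^*c_y\xi\rangle|\lesssim{}&g_\chi(x,y)\tilde\sigma(y)+\big(|\kappa(x,y)|+\tilde\sigma(x)\tilde\sigma(y)\big)f(y)+f(x)\tilde\sigma(y)^2 .
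\end{align*}
To see this, expand in the operators $A^i$ and put every monomial in normal order.
\begin{itemize}
\item Monomials containing $(A_x^0)^*(A_y^0)^*$ are bounded by the first term.
\item In any other monomial of degree three, let the factors $(A^0)^*$ and $A^0$, if present, act on $\chi$ and $\xi$. If there are none, let any one factor act as an annihilation operator on $\chi$ or $\xi$. This gives at least one factor $f$, and every other factor is bounded by $\tilde\sigma$.
\item A contraction is either $[A_x^2,(A_y^0)^*]=\overline{\kappa(x,y)}$, or it is bounded by a product of two factors $\sigma$. The remaining operator gives $f$.
\end{itemize}
Multiply the claimed bound by $W(x-y)|u(x)|$ and integrate in $t,x,y$. By \eqref{eq:E1}, \eqref{eq:key} and Proposition~\ref{prop:bog}(ii), the three terms give $\Lambda^{1/2}\cdot\Lambda^{1/2}$, $\Lambda\cdot1$ and
\[
\|uf\|_{L^2L^2}\|W*\tilde\sigma^2\|_{L^2L^2}\lesssim\Lambda .
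\]
This settles $L_2^*L_1$.

The other part of $\mathcal C$ is $L_1^*\cN_+L_0=\int\nu(x)b_x^*\cN_+\dd x$, where $\nu=(W*|u|^2)u$ is bounded in $L^{8/5}L^{4/3}$. The commutator $[A_x^2,\widetilde\cN]$ has the form $a(v_1)+a^*(v_2)$ with $\|v_j\|_2\le C\sigma(x)$, because $E,\sfp,\sfq$ are bounded operators. Hence
\[
|\langle\chi,c_x^*\widetilde\cN\xi\rangle|\lesssim\Lambda f(x)+\sigma(x).
\]
The integral of this against $|\nu|$ is $\lesssim\Lambda$.
\end{proof}

\section{Proof of the norm approximation}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=N^{\beta-1/2}$.

\smallskip\noindent
{\bf Step 1} (Approximate solution). Define
\[
\xi_0=\Phi_0,\qquad\xi_{j+1}(t)=-i\int_0^t\bU(s)^*\cR(s)\bU(s)\xi_j(s)\dd s,\qquad\zeta_j=\bU\xi_j .
\]
Then $\zeta_j(t)\in\cF_+(t)$ and $\zeta_0=\Phi$. Let $\xi_j^{(n)}$ be the $n$-particle component of $\xi_j$. Lemma~\ref{lem:duh} and \eqref{eq:R} give, by induction on $j$,
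\[
\|\xi_j^{(n)}\|_\cY\le C_{j,k}\,\varepsilon^j(n+1)^{-k}\qquad\text{for all }k .
\]
Summing \eqref{eq:legs} over $n$, we get for $i,l\le2$
\begin{equation}\label{eq:zeta}
\sup_t\|\cN_+^l\zeta_j\|\le C_j\Lambda^l\varepsilon^j,\qquad\|\cN_+^lL_i\zeta_j\|_{L^2_t}\le C_jN^2\varepsilon^j .
\end{equation}
Choose an integer $r$ with $r(1/2-\beta)\ge D+8$, and put $\Xi=\Psi_N-\mathcal J\sum_{j=0}^r\zeta_j$. By Lemma~\ref{lem:gen}, $(i\partial_t-H_N)\Xi=\mathcal J\cR\zeta_r$. With \eqref{eq:JU} this gives
\begin{equation}\label{eq:Xi}
\sup_t\|\Xi\|^2\le CN^{-2}+2\int_I|\langle\mathcal J^*\Xi,\cR\zeta_r\rangle|\dd t .
\end{equation}

\smallskip\noindent
{\bf Step 2} (A crude bound for the exact solution). We have
\[
\int_I\|W_{12}^{1/2}\Psi_N\|^2\dd t\le CN^{D+2}.
\]
If $T\le N^D$, this follows from $\|W\|_\infty\le CN^{3/2}$. In the second case of \eqref{eq:min} we use energy conservation and \eqref{eq:mor1}. In the third case we use $\|W\|_\infty$ for $t\le1$ and \eqref{eq:mor2} for $t\ge1$.

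Let $\phi(t,x)=\|\Psi_N(t,x,\cdot)\|$. Lemma~\ref{lem:nbody}, for the free flow with the interaction as the source, gives $\|\phi\|_{L^{8/3}L^4}\le CN^{D+3}$. Moreover,
\begin{align*}
\|b_xU_N\Psi_N\|&\le\sqrt N\big(\phi(x)+|u(x)|\big),\\
\|b_xb_yU_N\Psi_N\|&\le N\big(\|\Psi_N(x,y,\cdot)\|+|u(x)|\phi(y)+\phi(x)|u(y)|+|u(x)u(y)|\big).
\end{align*}
Hence $\|L_iU_N\Psi_N\|_{L^2_t}\le CN^{D+4}$ by \eqref{eq:E1}. Since
\[
\mathcal J^*\Xi=\vartheta(\cN)U_N\Psi_N-\vartheta(\cN)^2\sum_{j=0}^r\zeta_j
\]
and $0\le\vartheta\le1$, the same bound holds for $L_i\mathcal J^*\Xi$.

\smallskip\noindent
{\bf Conclusion.} The operator $\cR$ is a finite sum of terms $L_i^*\cN_+^lL_j$ with bounded coefficients. By Step 2 and \eqref{eq:zeta}, the integral in \eqref{eq:Xi} is at most $CN^{D+6}\varepsilon^r\le CN^{-2}$. Finally, by \eqref{eq:JU} and \eqref{eq:zeta},
\[
\cE_N\le\|\Xi\|+\sum_{j=1}^r\|\zeta_j\|+N^{-1}\|\cN^2\Phi\|\le C\big(N^{-1}+\varepsilon+\varepsilon^2\big).\qedhere
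\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Each $\widehat{f_k}$ is supported in a ball of fixed radius. By the Bernstein and Strichartz inequalities,
\[
\|e^{it\Delta}f_k\|_{L^8L^4}\le C\|e^{it\Delta}f_k\|_{L^8L^{12/5}}\le C\|f_k\|_2 .
\]
Minkowski's inequality and the Gaussian moment bound give
\[
\big(\mathbb E\|e^{it\Delta}f^\omega\|_{L^8(\R,L^4)}^8\big)^{1/8}\le C\Big(\sum_k\|f_k\|_2^2\Big)^{1/2}\le C\|f\|_2 .
\]
Also $0<\|f^\omega\|_2<\infty$ almost surely. Thus Lemma~\ref{lem:hartree}(i) applies on some interval $[0,T(\omega))$, and Theorem~\ref{thm:main} proves (i).

If $xf\in L^2$, then $\mathbb E\|xf^\omega\|_2^2=\sum_k\|xf_k\|_2^2<\infty$. Lemma~\ref{lem:hartree}(iii) then extends \eqref{eq:H} to $[0,\infty)$, uniformly in $N$. Since
\[
\|x_1\Psi_N(0)\|\le\|xu_0\|_2+N^{-1/2}\langle\Phi_0,\dG(|x|^2)\Phi_0\rangle^{1/2},
\]
Theorem~\ref{thm:main} proves (ii).
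\end{proof}

\section{Failure below $H^{1/2}$}\label{sec:fail}

Let $S(t,t'):Q(t')\gH\to Q(t)\gH$ be the real-linear propagator of \eqref{eq:proj}. It is symplectic, so $\|S(t,t')^{-1}\|=\|S(t,t')\|$. We work under the hypotheses of Theorem~\ref{thm:fail}.

\begin{proposition}[Instability]\label{prop:inst}
Let $t_*>0$, and let $u_*\in C_c^\infty(\R^3\setminus\{0\})$ be normalized. There are normalized data $u_{0,N}\to u_*$ in $\Sigma^s$ such that $\|S(t_*,0)\|>N^2$ for all large $N$.
\end{proposition}

\begin{proof}
We add to $u_*$ two small, concentrated waves that travel in opposite directions. Choose an integer $m$ with $m(1/2-s)\ge4$. Define $\delta$ and $\ell$ by $N^{-\beta}=\delta^{m+2}$ and $\ell=\delta^m$, and use the variables
\[
\tau=\frac t{\ell^2},\qquad X=\frac{\delta^2x}\ell\in\R^3,\qquad\theta=\frac{(x_1,x_2)}{\delta\ell}\in(\R/2\pi\mathbb Z)^2 .
\]
Here $x_1,x_2$ are Cartesian coordinates of $x$.

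\smallskip\noindent
{\bf Step 1} (Formal solution). The function $\|w\|_1^{-1/2}\ell^{-1}e^{-i\tau/\delta^2}V(\tau,X,\theta)$ solves the Hartree equation if
\begin{equation}\label{eq:V}
i\partial_\tau V=\delta^{-2}\mathcal LV-(2\delta\nabla_\theta\cdot\nabla_{(X_1,X_2)}+\delta^4\Delta_X)V+(\mathcal W_\delta|V|^2)V,
\end{equation}
where $\mathcal L=-\Delta_\theta-1$ and
\[
\mathcal W_\delta F=\|w\|_1^{-1}\int w(y)F\big(X-\delta^4y,\theta-\delta(y_1,y_2)\big)\dd y .
\]
Taylor's formula expands $\mathcal W_\delta$ in powers of $\delta$. The coefficients are differential operators, and the leading one is the identity.

Fix $\alpha\in C_c^\infty(\R^3)$ with $0\le\alpha\le1$ and $\alpha=1$ on the unit ball. A \emph{profile} is a trigonometric polynomial in $\theta$ whose coefficients are smooth in $(\tau,X)$ and supported in $\operatorname{supp}\alpha$. It is \emph{tempered} if each derivative of its coefficients is bounded by a power of $1+\tau$. We solve \eqref{eq:V} by a formal series $\sum_j\delta^jV_j$ of tempered profiles independent of $\theta_2$, starting from
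\[
V_0=2\alpha(X)e^{-3i\alpha(X)^2\tau}\cos\theta_1 .
\]
Let $\Pi$ be the projection onto $\ker\mathcal L$. For $c_+e^{i\theta_1}+c_-e^{-i\theta_1}$, the equation $i\partial_\tau V=\Pi(|V|^2V)$ reads
\begin{equation}\label{eq:res}
i\dot c_\pm=(|c_\pm|^2+2|c_\mp|^2)c_\pm ,
\end{equation}
and $V_0$ solves it. At order $\delta^j$, $j\ge1$, equation \eqref{eq:V} becomes
\[
i\partial_\tau V_j=\mathcal LV_{j+2}+2|V_0|^2V_j+V_0^2\overline{V_j}+G_j(V_0,\dots,V_{j-1}),
\]
where $G_j$ is a polynomial in the earlier profiles, their conjugates and their derivatives.

We take $(1-\Pi)V_1=0$. For $j\ge0$, the $(1-\Pi)$ part of the equation of order $\delta^j$ determines $(1-\Pi)V_{j+2}$ algebraically. For $j\ge1$, its $\Pi$ part is an ordinary differential equation for $\Pi V_j$, which we solve with zero initial value. This equation is the linearization of \eqref{eq:res} with a tempered source. The flow of \eqref{eq:res} is
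\[
c_\pm\mapsto c_\pm e^{-i\tau(|c_\pm|^2+2|c_\mp|^2)},
\]
and all its derivatives grow polynomially in $\tau$. By induction, every $V_j$ is tempered.

\smallskip\noindent
{\bf Step 2} (A growing mode). In the same way we solve the linearization of \eqref{eq:V} around this series by $\sum_j\delta^jZ_j$, where the profiles $Z_j$ contain only the $\theta_2$-frequencies $\pm1$. Now $\Pi Z_j=e^{-3i\alpha^2\tau}(d_+e^{i\theta_2}+d_-e^{-i\theta_2})$, and the homogeneous part of the differential equation is
\[
i\dot d_\pm=\alpha^2\big(d_\pm+2\overline{d_\mp}\big).
\]
The square of its real generator is $3\alpha^4$. Hence each $X$-derivative of its propagator over a time $\tau$ is $O((1+\tau)^Ce^{\sqrt3\tau})$. We choose the solution
\[
Z_0=(1-i\sqrt3)\,\alpha\,e^{(\sqrt3-3i)\alpha^2\tau}\cos\theta_2 .
\]
By induction, every $e^{-\sqrt3\tau}Z_j$ is tempered.

\smallskip\noindent
{\bf Step 3} (Exact solutions). We consider $0\le t\le t_1=4\ell^2\log N$ and truncate both series at an order $k$. Let $v^{\rm app}$ and $z^{\rm app}$ be the resulting functions of $(t,x)$, each with the prefactor used in Step 1. Their supports shrink to the origin. Moreover,
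\begin{equation}\label{eq:small}
\|v^{\rm app}(t)\|_{H^s}\le C\ell^{1/2-s}\delta^{-3-s}\to0,\qquad\|z^{\rm app}(t_1)\|_2\ge cN^{4\sqrt3}\|z^{\rm app}(0)\|_2 .
\end{equation}

Let $v_*$ be the Taylor polynomial of degree $k$ in $t$ of the Hartree evolution of $\lambda_Nu_*$. Its coefficients are supported in $\operatorname{supp}u_*$, and they are bounded in every Sobolev space uniformly in $N$. We choose $\lambda_N\to1$ so that $u^{\rm app}=v_*+v^{\rm app}$ is normalized at $t=0$. For large $N$, the supports of the two summands are farther apart than the range of $W$.

Call a quantity \emph{negligible} if it is $O(N^{-\gamma_k})$ with $\gamma_k\to\infty$ as $k\to\infty$. Since $\tau\le4\log N$, the function $u^{\rm app}$ solves the Hartree equation up to an error that is negligible in $H^2$ and supported in a fixed ball. Likewise, $z^{\rm app}$ solves \eqref{eq:lin}, with $u^{\rm app}$ in place of $u$, up to a negligible error in $L^2$.

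Let $u$ be the Hartree evolution of $u^{\rm app}(0)$, and $e=u-u^{\rm app}$. We use the norm $\|e\|_*=\sum_{j\le2}(\delta\ell)^j\|\nabla^je\|_2$. For large $N$ we have $(\delta\ell)^j\|\nabla^ju^{\rm app}\|_\infty\le C/\ell$ for $j\le2$, with $C$ independent of $k$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|e\|_*\le C\ell^{-2}\|e\|_*+\delta^{-C}\big(\|e\|_*^2+\|e\|_*^3\big)+\text{negligible}.
\]
The Gr\"onwall factor up to time $t_1$ is a power of $N$ independent of $k$. By continuity, $e$ is negligible in $H^2$ once $k$ is large.

The function $e$ solves a Schr\"odinger equation with the real potential $W*|u|^2$ and a negligible source supported in a fixed ball. Hence $\|xe\|_2$ is negligible too. With \eqref{eq:small}, we conclude that both $u(0)$ and $u(t_1)$ tend to $u_*$ in $\Sigma^s$.

The product $\overline{u^{\rm app}}z^{\rm app}$ has only the $\theta_2$-frequencies $\pm1$. Repeated integration by parts shows that $\langle u,z^{\rm app}\rangle$ is negligible. Let $z$ solve \eqref{eq:lin} with $z(0)=Q_0z^{\rm app}(0)$. Since $\|u\|_\infty\le C/\ell$, Gr\"onwall's inequality shows that $z-z^{\rm app}$ is negligible in $L^2$, and hence so is $Qz-z^{\rm app}$. We now fix $k$ large and deduce from \eqref{eq:small} that
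\[
\|S(t_1,0)\|\ge N^6\qquad\text{for large }N .
\]

\smallskip\noindent
{\bf Step 4} (The prescribed time). We have
\[
S(t_1,0)=S(t_*+t_1,t_1)^{-1}\,S(t_*+t_1,t_*)\,S(t_*,0).
\]
By Lemma~\ref{lem:hartree}(iii), the norm of $u$ in $L^8([t_*,\infty),L^4)$ is bounded uniformly in $N$. Proposition~\ref{prop:bog}(i), with initial time $t_*$, therefore bounds the middle factor uniformly in $N$. Thus one of $S(t_*,0)$ and $S(t_*+t_1,t_1)$ has norm at least $cN^3$. We take $u_{0,N}=u(0)$ in the first case and $u_{0,N}=u(t_1)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For fixed $N$ and $t$, the norm $\|S(t,0)\|$ depends continuously on $u_0\in L^2$. The space $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^s$ and in $\Sigma^s$. By Proposition~\ref{prop:inst}, the sets
\[
\big\{u_0:\ \|S(t,0)\|>N^2\text{ for some }N\ge n\big\}
\]
are thus open and dense among the normalized data. By Baire's theorem, their intersection over all $n$ and all rational $t>0$ is a dense $G_\delta$ set.

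Let $u_0$ belong to this set, and let $\Phi_0$ be the vacuum. Then $\Phi(t)$ is a tensor product of one-mode squeezed states, with one-body density matrix $\sfq\sfq^*$. Put $\nu=\|\sfq\|^2$. The commutation relations give $(E+\sfp)(E+\sfp)^*=Q+\sfq\sfq^*$, so that $\|S(t,0)\|\le2(1+\nu)^{1/2}$.

The mode with mean occupation $\nu$ contains an even number of particles. It contains $2j$ of them with probability
\[
(1+\nu)^{-1/2}\binom{2j}{j}4^{-j}\Big(\frac\nu{1+\nu}\Big)^j\le(1+\nu)^{-1/2}.
\]
Consequently,
\[
\|U_N^*\Phi(t)\|^2=\sum_{n=0}^N\|\psi_n(t)\|^2\le\frac{2(N+1)}{\|S(t,0)\|}.
\]
The right side tends to zero along a subsequence, whereas $\|\Psi_N(t)\|=1$.
\end{proof}

\end{document}
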